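# A short proof of the corona theorem for Nevanlinna quotient algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Massaneda, Nicolau and Thomas proved that the quotient of the Nevanlinna class by a Blaschke product $B$ has the corona property if and only if $B$ has a weak embedding property, and if and only if $B$ is a finite product of Nevanlinna interpolating Blaschke products. We give a short proof that uses only textbook facts. The hard implication reduces to Jensen's formula and a rescaling argument. No corona theorem and no interpolation theorem is assumed. An appendix shows that the analogue of the hard implication fails for the Smirnov class.

## 1. Introduction

Let $\mathcal H_+$ be the cone of nonnegative harmonic functions on the unit disk $\mathbb D$. Call a function $u$ on $\mathbb D$ *majorized* if $u\le H$ for some $H\in\mathcal H_+$. The Nevanlinna class $\mathcal N$ is the algebra of holomorphic functions $f$ on $\mathbb D$ for which $\log|f|$ is majorized.

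A sequence $(z_k)$ in $\mathbb D$ is *interpolating* (for $\mathcal N$) if, whenever $|w_k|\le e^{H(z_k)}$ for some $H\in\mathcal H_+$ and all $k$, there is $f\in\mathcal N$ with $f(z_k)=w_k$ for all $k$. Its points are then distinct. We write
$$\rho(z,w)=\left|\frac{z-w}{1-\bar wz}\right|,\qquad G(z,w)=\log\frac1{\rho(z,w)}\in(0,\infty].$$

**Theorem** (Massaneda–Nicolau–Thomas [MNT, Theorem A]). *Let $B$ be a Blaschke product with zero sequence $\Lambda=(\lambda_k)$, listed with multiplicity. The following are equivalent.*

**(a)** *If $f_1,\dots,f_n\in\mathcal N$ and $|f_1|+\dots+|f_n|\ge e^{-H}$ on $\Lambda$ for some $H\in\mathcal H_+$, then there are $g_1,\dots,g_n,h\in\mathcal N$ with $f_1g_1+\dots+f_ng_n=1+Bh$.*

**(b)** *For every $H_1\in\mathcal H_+$ there is $H_2\in\mathcal H_+$ such that $|B(z)|\ge e^{-H_2(z)}$ whenever $\rho(z,\Lambda)\ge e^{-H_1(z)}$.*

**(c)** *$B$ is a finite product of Blaschke products whose zero sequences are interpolating.*

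### Previous work

For $H^\infty$, the analogues of (a) and (b) are equivalent but do not imply the analogue of (c). See Gorkin, Mortini and Nikolski [GMN].

The main difficulty in the Theorem is (b)⇒(c), and the only proof I know is the one in [MNT]. It rests on a subsequence theorem for data with no harmonic majorant (Theorem B there), proved by a recursion with two sequences of extremal problems. It also needs a growth estimate to verify the hypothesis of that theorem, two lemmas on Blaschke sequences and subproducts, and a splitting lemma from [HMN2]. Finally, it uses the characterization of interpolating sequences in [HMNT], whose proof relies on an $H^\infty$ interpolation theorem of Garnett [Ga].

The other implications in [MNT] use a lower bound for interpolating Blaschke products from [HMN1] and Mortini's corona theorem for $\mathcal N$ [Mo]. Nicolau and Thomas [NT] later gave a quantitative form of (a)⇔(b), again using Mortini's theorem. The subject is surveyed in [MT].

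### What is new

We give a new, self-contained proof of the full Theorem through the cycle (b)⇒(c)⇒(a)⇒(b). There are three simplifications.

1. **The implication (b)⇒(c).** We work with a single object, the truncated potential $\sum_k\min\{G(z,\lambda_k),H(z)\}$. Jensen's formula shows that it is majorized. A rescaling argument of a few lines then replaces Theorem B and the growth estimate, and no lemma on subproducts is needed.
2. **No corona theorem.** We obtain (a) from (c) by multiplying finitely many Bézout identities.
3. **No $H^\infty$ interpolation theory.** One explicit harmonic function gives all the preliminary estimates, including a direct proof of the interpolation criterion that we need.

The implication (a)⇒(b) follows the idea of [MNT], in the direct form of [NT, Theorem 1(b)]. I claim no novelty for it, but prove it in full.

### Standard facts

Besides the definition of Blaschke products, we use only the following.

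**Harnack.** If $H\in\mathcal H_+$, then $H(w)\le\frac{1+\rho(z,w)}{1-\rho(z,w)}H(z)$. In particular, $H(w)\le3H(z)$ when $\rho(z,w)\le\frac12$. A sequence in $\mathcal H_+$ that is bounded at $0$ has a subsequence converging to an element of $\mathcal H_+$. A series in $\mathcal H_+$ that converges at $0$ has its sum in $\mathcal H_+$.

**Jensen.** Parametrize the circle $\{w:\rho(z,w)=r\}$ by $w=\varphi(re^{i\theta})$, where $\varphi$ is an automorphism of $\mathbb D$ with $\varphi(0)=z$. The mean over $\theta$ of a harmonic function is its value at $z$. The mean of $G(w,\lambda)$ is $\min\{G(z,\lambda),\log\frac1r\}$.

**Riesz.** If $f\in\mathcal N$ vanishes at the zeros of a Blaschke product $B$ with simple zeros, then $f/B\in\mathcal N$.

**Geometry.** The function $\rho$ is a Möbius invariant metric, and
$$1-\rho(z,w)^2=\frac{(1-|z|^2)(1-|w|^2)}{|1-\bar wz|^2}.$$
If $\rho(z,w)\le\frac12$, then $1-|w|^2\le3(1-|z|^2)$.

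There is a cover $\mathcal Q$ of $\mathbb D$ by compact sets of $\rho$-diameter at most $\frac12$ such that each closed $\rho$-disk of radius $\frac12$ meets at most $K$ of them, with $K$ an absolute constant. To see this, take the closed disks of radius $\frac14$ about a maximal $\frac14$-separated set and compare hyperbolic areas.

We assume that $\Lambda$ is nonempty, since otherwise the Theorem is trivial.

## 2. Two lemmas

**Lemma 1.** *For every Blaschke sequence $Z=(z_k)$ there is $H_Z\in\mathcal H_+$ such that, for all $z\in\mathbb D$,*
$$\#\{k:\rho(z,z_k)\le\tfrac12\}\le H_Z(z),\tag{1}$$
$$\sum_{k:\ \rho(z,z_k)>1/2}G(z,z_k)\le H_Z(z),\tag{2}$$
$$\sum_k\frac{(1-|z_k|^2)^2}{|1-\bar z_kz|^2}\le H_Z(z).\tag{3}$$

*Proof.* Put
$$H_Z(z)=2\sum_k(1-|z_k|^2)\operatorname{Re}\frac{1+\bar z_kz}{1-\bar z_kz}=2\sum_k\frac{(1-|z_k|^2)(1-|z_kz|^2)}{|1-\bar z_kz|^2}.$$
The series converges at $0$, so $H_Z\in\mathcal H_+$. Since $1-|z_kz|^2\ge1-|z_k|^2$, we get (3). Since $1-|z_kz|^2\ge1-|z|^2$, we get
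$$H_Z(z)\ge\sum_k2\bigl(1-\rho(z,z_k)^2\bigr).$$
This gives (1) and (2), because $2(1-\rho^2)\ge1$ for $\rho\le\frac12$, while $2(1-\rho^2)\ge\frac{1-\rho}{\rho}\ge\log\frac1\rho$ for $\rho>\frac12$. ∎

**Lemma 2.** *A Blaschke sequence $Z=(z_k)$ is interpolating if there is $H\in\mathcal H_+$ with*
$$\sum_{j\ne k}G(z_k,z_j)\le H(z_k)\qquad\text{for all }k.\tag{4}$$

*Proof.* Let $B_k$ be the Blaschke product with zeros $(z_j)_{j\ne k}$. Then (4) says that $|B_k(z_k)|\ge e^{-H(z_k)}$. Given values with $|w_k|\le e^{H'(z_k)}$, where $H'\in\mathcal H_+$, choose a holomorphic $\Phi$ with $\operatorname{Re}\Phi=H+H'$ and set
$$f(z)=e^{\Phi(z)}\sum_k\frac{w_ke^{-\Phi(z_k)}}{B_k(z_k)}\,B_k(z)\left(\frac{1-|z_k|^2}{1-\bar z_kz}\right)^2.$$
The coefficients $w_ke^{-\Phi(z_k)}/B_k(z_k)$ have modulus at most $1$, so the series converges locally uniformly. Clearly $f(z_k)=w_k$. By (3), $|f|\le e^{H+H'}H_Z\le e^{H+H'+H_Z}$, so $f\in\mathcal N$. ∎

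With a different majorant, (2) is [HMNT, Proposition 4.1], and a form of (1) is noted in [NT]. Lemma 2 is the sufficiency half of [HMNT, Theorem 1.2]. The series in our proof is the classical interpolation series for $H^1$ (see [Du, Chapter 9]) with an exponential weight.

## 3. Proof that (b) implies (c)

Assume (b). For $H\in\mathcal H_+$, truncate each term of $\log\frac1{|B(z)|}=\sum_kG(z,\lambda_k)$ at height $H(z)$:
$$T_H(z)=\sum_k\min\{G(z,\lambda_k),H(z)\}.$$

### Step 1. Every $T_H$ is majorized.

Since $T_H$ increases with $H$, we may assume $H\ge H_\Lambda+2$. Let $H_2$ be given by (b) for $H_1=6H$.

Fix $z\in\mathbb D$ and put $t=H(z)\ge2$, so that $e^{-t}<\frac12$. By (1), the numbers $\rho(z,\lambda_k)$ cut $(0,e^{-t})$ into at most $t+1$ intervals. Let $r$ be the midpoint of a longest one. If $\rho(z,w)=r$, then for every $k$,
$$\rho(w,\lambda_k)\ge|r-\rho(z,\lambda_k)|\ge\frac{e^{-t}}{2(t+1)}\ge e^{-2t}\ge e^{-6H(w)},$$
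where the last inequality is Harnack's. Hence $\sum_kG(w,\lambda_k)\le H_2(w)$ on the whole circle $\rho(z,w)=r$. Taking means over this circle and using $t<\log\frac1r$, we obtain
$$T_H(z)\le\sum_k\min\{G(z,\lambda_k),\log\tfrac1r\}\le H_2(z).$$

### Step 2. There are $N\ge1$ and $H\in\mathcal H_+$ such that

$$\#\{k:G(z,\lambda_k)>H(z)\}<N\qquad\text{for all }z\in\mathbb D.\tag{5}$$

Let $u_N(z)\in[0,\infty]$ be the $N$-th largest of the numbers $G(z,\lambda_k)$, with $u_N=0$ if $B$ has fewer than $N$ zeros. Then (5) says that $u_N\le H$, so we must show that some $u_N$ is majorized. Keeping only the $N$ largest terms of $T_H$ gives
$$T_H\ge N\min\{u_N,H\}\qquad\text{for all }N\text{ and }H.\tag{6}$$

For $u:\mathbb D\to[0,\infty]$ define
$$\|u\|=\inf\{H(0):H\in\mathcal H_+,\ H\ge u\}.$$
This quantity is monotone and positively homogeneous in $u$. It is finite exactly when $u$ is majorized. We need one observation:

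> If $u$ is not majorized, then for every $\varepsilon>0$ there is a function $v$ with $0\le v\le u$ and $\|v\|=\varepsilon$.

Indeed, the finite numbers $\|\min\{u,m\}\|$, $m=1,2,\dots$, are unbounded. Otherwise the functions $\min\{u,m\}$ would have majorants that are bounded at $0$, and a subsequential limit of these would majorize $u$. So we can take $v=s\min\{u,m\}$ with $m$ large and a suitable $s\in(0,1]$.

Suppose now that no $u_N$ is majorized. For each $j\ge1$ choose $0\le v_j\le u_{4^j}$ with $\|v_j\|=2^{-j}$. Choose $V_j\in\mathcal H_+$ with $V_j\ge v_j$ and $V_j(0)\le2^{1-j}$. Then $H=\sum_jV_j$ belongs to $\mathcal H_+$, and (6) gives $T_H\ge4^jv_j$. Thus $\|T_H\|\ge2^j$ for every $j$, contradicting Step 1.

(Relatives of $u_N$ and $\|\cdot\|$ appear in [MNT]. The truncation in (6) lets us choose the $v_j$ independently of one another, by scaling, so no recursion is needed.)

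### Step 3. $\Lambda$ splits into $N$ interpolating sequences.

Take $N$ and $H$ as in (5). We may assume $H\ge1$. Colour the indices $k=1,2,\dots$ in turn with $N$ colours, giving $k$ a colour not used by any $j<k$ with $G(\lambda_k,\lambda_j)>H(\lambda_k)$. This is possible by (5).

If $j<k$ have the same colour, then $G(\lambda_k,\lambda_j)\le H(\lambda_k)$. We also have $G(\lambda_k,\lambda_j)\le3H(\lambda_j)$. This follows from Harnack's inequality if $\rho(\lambda_k,\lambda_j)\le\frac12$, and from $G(\lambda_k,\lambda_j)<\log2<1$ otherwise. Hence, for each colour class $I$ and each $k\in I$,
$$\sum_{j\in I\setminus\{k\}}G(\lambda_k,\lambda_j)\le T_{3H}(\lambda_k).$$
By Step 1 and Lemma 2, $(\lambda_k)_{k\in I}$ is interpolating. This proves (c). ∎

## 4. Proof that (c) implies (a)

Let $B=B_1\cdots B_N$, where the zero sequence $\Lambda_i$ of each $B_i$ is interpolating. Let $f_1,\dots,f_n$ and $H$ be as in (a), and let $J$ be the ideal of $\mathcal N$ generated by the $f_j$. On $\Lambda$ define
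$$w_j=\frac{\overline{f_j}}{|f_1|^2+\dots+|f_n|^2}.$$
Then $\sum_jf_jw_j=1$, and $|w_j|\le\sqrt n\,e^{H}$ by the Cauchy–Schwarz inequality.

For each $i$ and $j$, choose $g_{ij}\in\mathcal N$ equal to $w_j$ on $\Lambda_i$. Then $F_i=\sum_jf_jg_{ij}$ belongs to $J$ and equals $1$ on $\Lambda_i$, so $1-F_i\in B_i\mathcal N$. The product $\prod_{i=1}^N(1-F_i)$ therefore lies in $B\mathcal N$. Expanding it shows that it has the form $1-F$ with $F\in J$. Thus $F=1+Bh$ for some $h\in\mathcal N$, which is (a). ∎

## 5. Proof that (a) implies (b)

Fix $H_1\in\mathcal H_+$ and let $E=\{z:\rho(z,\Lambda)\ge e^{-H_1(z)}\}$, a relatively closed subset of $\mathbb D$. For each $Q\in\mathcal Q$ that meets $E$, choose a point $a_Q$ minimizing $|B|$ on $Q\cap E$. Let $A$ be the sequence of those $a_Q$ that lie within distance $\frac12$ of a zero of $B$.

Each $\lambda_k$ has at most $K$ terms of $A$ within distance $\frac12$. Hence
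$$\sum_{a\in A}(1-|a|^2)\le3K\sum_k(1-|\lambda_k|^2)<\infty.$$
Let $f$ be the Blaschke product with zeros $A$ (with $f=1$ if $A$ is empty).

If $\lambda\in\Lambda$, $a\in A$ and $\rho(\lambda,a)\le\frac12$, then $G(\lambda,a)\le H_1(a)\le3H_1(\lambda)$, because $a\in E$. Together with (2), this gives
$$\log\frac1{|f(\lambda)|}\le3KH_1(\lambda)+H_A(\lambda),\qquad\lambda\in\Lambda.$$
By (a) with $n=1$, there are $g,h\in\mathcal N$ with $fg=1+Bh$. Choose $H\in\mathcal H_+$ with $|h|\le e^H$.

At the points of $A$ we have $Bh=-1$, so $|B|\ge e^{-H}$ there. At the remaining points $a_Q$ we have $|B|\ge e^{-H_\Lambda}$ by (2). Every $z\in E$ lies in some $Q$, and so
$$\log\frac1{|B(z)|}\le\log\frac1{|B(a_Q)|}\le(H+H_\Lambda)(a_Q)\le3(H+H_\Lambda)(z).$$
This is (b), and the proof of the Theorem is complete. ∎

## Appendix. The Smirnov class is different

This appendix is not needed for the Theorem.

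Let $QB_+\subset\mathcal H_+$ be the cone of Poisson integrals of nonnegative integrable functions. The Smirnov class and its interpolating sequences are defined by replacing $\mathcal H_+$ with $QB_+$. By [HMNT, Theorem 1.3], a Blaschke sequence is Smirnov interpolating if and only if (4) holds with some $H\in QB_+$.

Step 2 used that $\mathcal H_+$ is closed under pointwise limits, which is false for $QB_+$. The Smirnov analogue of the Theorem is stated in [MNT, Proposition 5.1], but its implication (b)⇒(c) fails.

**Proposition.** *There is a Blaschke product that satisfies (b) with $QB_+$ in place of $\mathcal H_+$, but whose zeros are not a finite union of Smirnov interpolating sequences.*

*Proof.* Let $P(z)=\operatorname{Re}\frac{1+z}{1-z}$. The cone $QB_+$ contains the bounded elements of $\mathcal H_+$ and is closed under convergent series, so it contains every $H_Z$ from Lemma 1. By dominated convergence, $H(x)/P(x)\to0$ as $x\to1^-$ for each $H\in QB_+$.

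*A majorant.* Given $H\in QB_+$ and $\varepsilon>0$, there is $U\in QB_+$ with
$$U\ge\min\{H,\varepsilon P\},\qquad U(0)\le3\varepsilon.\tag{7}$$
Indeed, truncating the boundary function of $H$ gives $H\le m+V$, where $m>0$ is a constant, $V\in QB_+$ and $V(0)\le\varepsilon$. The harmonic function
$$W(z)=m-\operatorname{Re}\frac{m^2}{m+\varepsilon\frac{1+z}{1-z}}$$
is bounded, and $W(0)\le\varepsilon$. Also $W\ge m-\frac{m^2}{m+\varepsilon P}\ge\frac12\min\{m,\varepsilon P\}$. So $U=V+2W$ satisfies (7).

*The zeros.* For $j\ge1$ define $x_j\in(0,1)$ by $P(x_j)=100^j$. Choose integers $1\le n_j\le j$ that take every positive value infinitely often. Put $\delta_j=\exp(-n_j^{-3}P(x_j))$, so that $n_j\delta_j<\frac14$. Let $C_j$ be the image of $\{\delta_j,2\delta_j,\dots,n_j\delta_j\}$ under an automorphism of $\mathbb D$ sending $0$ to $x_j$. Distinct points of $C_j$ are at $\rho$-distance between $\delta_j$ and $n_j\delta_j$.

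The union $\Lambda$ of the $C_j$ is a Blaschke sequence, since $\sum_jj\,100^{-j}<\infty$. Let $B$ be its Blaschke product. If $\rho(z,C_j)\le\frac12$, then by Harnack's inequality the values of a positive harmonic function at $z$ and $x_j$ differ by a factor of at most $3\cdot\frac53=5$. Applying this to $P$ shows that each $z$ has at most one such $j$.

*Condition (b) holds.* Let $H\in QB_+$, and let $U_n$ satisfy (7) with $\varepsilon=5n^{-3}$. Suppose that $\rho(z,\Lambda)\ge e^{-H(z)}$. The zeros $\lambda$ within distance $\frac12$ of $z$, if there are any, lie in a single $C_j$. Each satisfies $G(z,\lambda)\le H(z)$. All but at most one also satisfy $\rho(z,\lambda)\ge\delta_j/2$, and hence
$$G(z,\lambda)\le\min\{H(z),\ \log2+5n_j^{-3}P(z)\}\le1+U_{n_j}(z).$$
By (1) and (2),
$$\log\frac1{|B(z)|}\le H(z)+2H_\Lambda(z)+\sum_{n\ge1}nU_n(z).$$
The right side belongs to $QB_+$, because $nU_n(0)\le15n^{-2}$.

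*Condition (c) fails.* Suppose that $\Lambda$ is a union of $M$ Smirnov interpolating sequences. Choose one $H\in QB_+$ for which all of them satisfy (4). Whenever $n_j=M+1$, two points of $C_j$ belong to the same sequence, so
$$5H(x_j)\ge\log\frac1{n_j\delta_j}=\frac{P(x_j)}{(M+1)^3}-\log(M+1).$$
This holds for infinitely many $j$, contradicting $H(x_j)/P(x_j)\to0$. ∎

## References

Numbered statements are cited from the arXiv versions where these are listed.

[Du] P. L. Duren, *Theory of $H^p$ Spaces*, Academic Press, 1970.

[Ga] J. B. Garnett, Two remarks on interpolation by bounded analytic functions, in *Banach Spaces of Analytic Functions*, Lecture Notes in Math. 604, Springer, 1977.

[GMN] P. Gorkin, R. Mortini, N. Nikolski, Norm controlled inversions and a corona theorem for $H^\infty$-quotient algebras, *J. Funct. Anal.* 255 (2008).

[HMN1] A. Hartmann, X. Massaneda, A. Nicolau, Finitely generated ideals in the Nevanlinna class, arXiv:1605.08160.

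[HMN2] A. Hartmann, X. Massaneda, A. Nicolau, Traces of the Nevanlinna class on discrete sequences, arXiv:1702.04974.

[HMNT] A. Hartmann, X. Massaneda, A. Nicolau, P. Thomas, Interpolation in the Nevanlinna and Smirnov classes and harmonic majorants, *J. Funct. Anal.* 217 (2004); arXiv:math/0306093.

[MNT] X. Massaneda, A. Nicolau, P. J. Thomas, The corona property in Nevanlinna quotient algebras and interpolating sequences, *J. Funct. Anal.* 276 (2019); arXiv:1804.03536.

[Mo] R. Mortini, Zur Idealstruktur von Unterringen der Nevanlinna-Klasse $N$, *Travaux Mathématiques* I, Sém. Math. Luxembourg, 1989.

[MT] X. Massaneda, P. J. Thomas, From $H^\infty$ to $\mathcal N$. Pointwise properties and algebraic structure in the Nevanlinna class, *Concrete Operators* 7 (2020); arXiv:1911.01713.

[NT] A. Nicolau, P. J. Thomas, Invertibility threshold for Nevanlinna quotient algebras, arXiv:1904.06908.
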